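\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\hthe}{\hat{\theta}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xp}{\mathbf{x}^+}

\title{Transverse invariants and full twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plamenevskaya proved that the transverse invariant $\hthe$ in knot Floer homology is non-zero for every closed braid with fractional Dehn twist coefficient $C>1$. We give a direct proof. Such a braid has an explicit grid diagram, with one block for each letter of a braid word, in which no empty rectangle ends at the cycle representing $\hthe$. No maps between Floer homology groups are needed.
\end{abstract}

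\maketitle

\section{Introduction}

The closure of a braid $\beta$ is a transverse link $K$ in the standard contact 3-space, and so it carries the Ozsv\'ath--Szab\'o--Thurston invariant $\hthe(K)\in\HFK(m(K))$ \cite{OST}. This invariant is sensitive to the way $\beta$ acts on the punctured disk. It vanishes if $\beta$ moves some arc to the left \cite{BVV, BG}, while enough twisting to the right forces it to be non-zero:

\begin{theorem}[Plamenevskaya \cite{Pla}] \label{main}
If $K$ is the closure of a braid whose fractional Dehn twist coefficient satisfies $C>1$, then $\hthe(K)\neq 0$.
\end{theorem}

Our aim is to give a simpler proof of this theorem. Recall that in a grid diagram, $\hthe$ is the class of a single generator $\xp$. Writing $\Delta^2$ for the full twist, we prove the following chain-level statement.

\begin{theorem} \label{grid}
Let $\beta=\Delta^2 w$, where $w$ is a braid word without the letter $\sigma_1^{-1}$. Then $\beta$ is the braid of a grid diagram in which every rectangle ending at $\xp$ contains an $O$. In particular, its closure $K$ has $\hthe(K)\neq 0$.
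\end{theorem}

The hypothesis holds whenever $C>1$. By definition, it also holds whenever $\beta$ has Dehornoy floor at least $1$, so we recover the stronger form of Theorem \ref{main} given in \cite{Pla}.

We know of two earlier proofs, and both compare $K$ with other links. In \cite{Pla}, Dehornoy's ordering is used to obtain $\beta$ from one of a family of model braids by adding positive crossings. A grid diagram shows that $\hthe\neq0$ for the models, and Baldwin's theorem on the naturality of $\hthe$ under crossing resolutions \cite{Ba} carries the conclusion back to $\beta$. Tovstopyat-Nelip \cite{TN} combines a comultiplication map, defined by counting holomorphic triangles, with a non-vanishing theorem for the union of a braid and its binding. His argument also covers braids in other open books, which we do not consider.

The idea of looking for a diagram with no empty rectangle into $\xp$ comes from Plamenevskaya's treatment of her models. What is new here is that $\beta$ itself has such a diagram. This removes both the naturality theorem and the reduction to models, and the one remaining step, the check of the rectangles, takes a few lines. From Floer theory we use only the description of $\hthe$ on a grid. As in \cite{Pla}, passing from $C>1$ to a braid word requires a classical fact from the theory of braid orderings \cite{De1, FGRRW}. We include a short proof of the part that we need.

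Section \ref{background} fixes conventions. Theorem \ref{grid} is proved in Section \ref{blocks}, and Theorem \ref{main} is deduced from it in Section \ref{FDTC}. Section \ref{three}, which is not needed for these results, recovers the sharper statement of \cite{Pla} for 3-braids.

\section{Background} \label{background}

\subsection{Braids and transverse links}
Let $B_n$, $n\geq 2$, be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. The full twist $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ is central. Conjugation and positive Markov stabilization do not change the transverse type of a braid closure.

We identify $B_n$ with the mapping class group of the unit disk $\D$ with marked points $x_1<\dots<x_n$ on the real axis, so that $\sigma_i$ is the right-handed half-twist along $[x_i,x_{i+1}]$.

\subsection{Arcs and braid orderings}
An {\em arc} is an embedded path in $\D$ from the boundary point $*=-1$ to a marked point, whose interior avoids $\partial\D$ and the marked points. Let $e$ be the straight arc from $*$ to $x_1$. Two arcs are {\em taut} if they are transverse and form no bigon, that is, no disk bounded by a subarc of each with no marked point inside. Non-isotopic arcs $f$ and $g$ can be pulled taut, and we write $f>g$ if $f$ then leaves $*$ to the right of $g$. This is a $B_n$-invariant linear order on isotopy classes of arcs \cite{FGRRW, HKM}. A braid $\beta$ is {\em right-veering} if $\beta(f)\geq f$ for all $f$.

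A braid is positive in Dehornoy's ordering if it has a non-empty word in which the generator of lowest index occurs with positive exponents only. The {\em Dehornoy floor} of $\beta$ is at least $1$ exactly when $\Delta^{-2}\beta$ is trivial or positive in this sense. In either case $\Delta^{-2}\beta$ has a word without $\sigma_1^{-1}$.

\subsection{Transverse invariants} \label{invariants}
We use the conventions of \cite{KN, Pla}, with coefficients in $\ZZ/2$. A grid diagram is an $N\times N$ array with one $X$ and one $O$, in different squares, in each row and each column. We write $(b,t)$ for the square in column $b$ from the left and row $t$ from the bottom.

The braid of the diagram runs upward from $X$ to $O$ in each column, passing through the top edge if necessary. In each row it runs from $O$ to $X$, over the vertical strands. It is convenient to think of the strands as $n$ {\em tokens} occupying distinct columns, and of the rows as moments of time. In each row, one token jumps from the column of the $O$ to the column of the $X$. It makes a positive crossing with each token it passes when jumping to the right, and a negative one when jumping to the left. Conversely, a sequence of jumps to vacant columns defines a grid diagram, provided that it enters every column exactly once and restores the initial set of occupied columns.

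Now view the grid as a torus. The fully blocked grid complex \cite{MOS} is generated by $N$-tuples of lattice points, one on each horizontal and each vertical circle. A rectangle goes from $\mathbf y$ to $\mathbf x$ if its lower left and upper right corners are in $\mathbf y$, its other two corners are in $\mathbf x$, and the generators agree elsewhere. The differential counts the {\em empty} rectangles, those with no marking and no point of $\mathbf x$ inside.

The upper right corners of the $X$'s form a cycle $\xp$. In the hat version of the grid complex, $\xp$ represents $\hthe(K)$, where $K$ is the closure of the braid of the diagram \cite{OST, KN}. The fully blocked complex is a quotient of the hat version. Therefore
\begin{equation} \label{criterion}
\hthe(K)\neq 0 \quad\text{if $\xp$ is not a term of $\partial \mathbf y$ for any generator $\mathbf y$.}
\end{equation}
A rectangle ending at $\xp$ takes its lower right corner from a marking $X=(b,t)$ and its upper left corner from another marking $X'=(a,s)$. It consists of the squares
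\begin{equation} \label{rectangle}
R=(a,b]\times(t,s],
\end{equation}
where $(a,b]=\{a+1,a+2,\dots,b\}$ is read cyclically modulo $N$.

\section{Braids with a full twist} \label{blocks}

\begin{proof}[Proof of Theorem \ref{grid}]
Write $\beta=w_0w_1\cdots w_m$, where $w_0=\Delta^2$ and $w_1,\dots,w_m$ are the letters of $w$. If $w$ is empty, take $w_1=1$, so that always $m\geq1$. Assign a list to each $w_k$:
$$
\begin{array}{ll}
\Delta^2 \text{ or } 1: & \quad 1,\ 2,\ \dots,\ n; \\[2pt]
\sigma_i: & \quad 1,\ \dots,\ i-1,\quad i,\ i+1,\ i,\quad i+2,\ \dots,\ n; \\[2pt]
\sigma_i^{-1}: & \quad 1,\ \dots,\ i-1,\quad i+1,\ i,\quad i+2,\ \dots,\ n.
\end{array}
$$
Since $\sigma_1^{-1}$ does not occur, {\em every list begins with $1$}.

\smallskip
{\em The diagram.} Let $S_k$ be a square block whose side is the length of the list of $w_k$. Place $S_0,\dots,S_m$ corner to corner, from the lower right of the grid to the upper left, and fill the rising diagonal of each block with $X$'s. See Figure \ref{example}.

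The rows of $S_k$ form {\em stage $k$}. At the start of this stage, number the tokens from left to right. Let them jump in the order given by the list of $w_k$, the $j$-th jump landing in the $j$-th column of $S_k$. The stage ends with all tokens in columns of $S_k$, and the set of columns they occupy depends only on $w_k$. Start stage $0$ with the tokens in the columns where stage $m$ leaves them. Then each stage begins with the columns of its own block vacant, and we obtain a grid diagram.

\begin{figure}[ht]
$$
\begin{array}{|ccc|cccc|ccc|l}
\cline{1-10}
\cdot&\cdot&X&\cdot&\cdot&O&\cdot&\cdot&\cdot&\cdot& \\
\cdot&X&\cdot&\cdot&\cdot&\cdot&O&\cdot&\cdot&\cdot& \quad \sigma_2^{-1}:\ 1,3,2\\
X&\cdot&\cdot&\cdot&O&\cdot&\cdot&\cdot&\cdot&\cdot& \\
\cline{1-10}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&X&\cdot&\cdot&O& \\
\cdot&\cdot&\cdot&O&\cdot&X&\cdot&\cdot&\cdot&\cdot& \quad \sigma_1:\ 1,2,1,3\\
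\cdot&\cdot&\cdot&\cdot&X&\cdot&\cdot&\cdot&O&\cdot& \\
\cdot&\cdot&\cdot&X&\cdot&\cdot&\cdot&O&\cdot&\cdot& \\
\cline{1-10}
\cdot&\cdot&O&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&X& \\
\cdot&O&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&X&\cdot& \quad \Delta^2:\ 1,2,3\\
O&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&X&\cdot&\cdot& \\
\cline{1-10}
\end{array}
$$
\caption{The diagram for $\Delta^2\sigma_1\sigma_2^{-1}\in B_3$, read from bottom to top.}
\label{example}
\end{figure}

\smallskip
{\em Its braid.} In stage $0$, each jump carries the leftmost token over all the others, which gives $(\sigma_1\cdots\sigma_{n-1})^n=\Delta^2$. In stage $k\geq1$, a token leaving the columns of $S_{k-1}$ moves left and stops to the right of the tokens that have already jumped. So only two kinds of crossings arise. For $w_k=\sigma_i^{-1}$, token $i+1$ leaves early and passes leftward over token $i$. For $w_k=\sigma_i$, the second jump of token $i$ passes rightward over token $i+1$. Thus stage $k$ gives $w_k$, and the braid of the diagram is $\beta$.

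\smallskip
{\em The rectangles.} Let $R$ be as in (\ref{rectangle}), with $X=(b,t)$ in the block $S_k$.

Suppose first that $X'$ is also in $S_k$. No $O$ lies in $S_k$ on or below its diagonal, because a token must enter a column before leaving it. If $X'$ is above $X$, then $R$ contains all of row $t+1$ except the squares in columns $b+1,\dots,a$. If $X'$ is below $X$, then $R$ contains all of column $b$ except the squares in rows $s+1,\dots,t$. In both cases the omitted squares lie in $S_k$ on or below the diagonal, so $R$ contains the $O$ of that row or column.

Suppose now that $X'$ is in another block. Then the columns of $R$ include all columns of $S_k$ up to and including $b$. The rows of $R$ include the rest of stage $k$ after row $t$, and the first row of the next stage (stage $0$ follows stage $m$). If the token that landed at $X$ jumps again during stage $k$, the $O$ of that jump is in $R$. Otherwise, the leftmost token ends stage $k$ in a column of $S_k$ no further right than $b$. It jumps first in the next stage, because every list begins with $1$, and the $O$ of that jump is in $R$.

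Thus every rectangle ending at $\xp$ contains an $O$, and $\hthe(K)\neq0$ by (\ref{criterion}).
\end{proof}

\section{Fractional Dehn twist coefficient} \label{FDTC}

We recall the definition of the coefficient $C$; see \cite{Ma, IK}. Give the punctured disk a hyperbolic metric with geodesic boundary, compactify its universal cover, and choose a lift of $*$. Removing from the boundary circle the (closed) lift of $\partial\D$ through this point leaves a copy of $\RR$. The group $B_n$ acts on it by increasing homeomorphisms, and the coordinate is chosen so that $\Delta^2$ acts by $x\mapsto x+1$. Then
$$
C(\beta)=\lim_{k\to\infty}\frac{\beta^k(x)-x}{k} \qquad\text{for any } x\in\RR.
$$
Sending an arc to the endpoint of its lift identifies the isotopy classes of arcs with a subset of $\RR$, respecting both the order and the action.

We need the following part of the geometric description of Dehornoy's ordering.

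\begin{lemma}[\cite{FGRRW}] \label{word}
If $\gamma(e)\geq e$, then $\gamma$ has a word without $\sigma_1^{-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
If $\beta(e)\leq e+1$, then $\beta^k(e)\leq e+k$ for all $k\geq 1$, since $\beta$ is increasing and commutes with $x\mapsto x+1$. This would give $C\leq1$. Hence $\Delta^{-2}\beta(e)>e$, and by Lemma \ref{word} we can apply Theorem \ref{grid}.
\end{proof}

For completeness we prove the lemma. The method, interpolating between two arcs by successively disjoint ones, is standard; compare \cite{FGRRW, HKM}.

\begin{proof}[Proof of Lemma \ref{word}]
Let $H=\langle\sigma_2,\dots,\sigma_{n-1}\rangle$, and let $M$ be the monoid generated by $H$ and $\sigma_1$. (We compose braids as maps here; the opposite convention gives the same $M$.) Cut $\D$ along $e$. The result is a disk $\D'$ with marked points $x_2,\dots,x_n$ and mapping class group $H$, whose boundary contains two copies of $e$ joined at $x_1$. So $H$ is the stabilizer of $e$, and it acts transitively on the arcs that leave $*$ to the right of $e$ and never meet $e$ again. One of these is $\sigma_1(e)$, so all of them lie in $M(e)$.

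It suffices to show that every arc $f>e$ lies in $M(e)$. Pull $f$ taut with $e$. We induct on $\iota(e,f)$, the number of interior crossings, plus $\frac12$ if the two arcs end at the same marked point. The case $\iota=0$ was just treated. If $\iota>0$, the cut breaks $f$ into disjoint pieces: some chords of $\D'$ and, unless $f$ ends at $x_1$, a tail ending at a marked point. The first chord $c$ starts at $*$ and cuts off a disk $E$ whose remaining boundary lies on the copies of $e$.

We claim that $E$ contains one of $x_2,\dots,x_n$. If not, $E$ does not contain the tail. Take an innermost chord in $E$, possibly $c$. If both its ends lie on one copy of $e$, it forms a bigon with $e$. Otherwise its ends lie on different copies, and they come from different points of $e$ because $f$ is embedded. The other copy of the end nearer to $x_1$ is then the end of a chord further in. Both cases are impossible.

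Choose an arc $g$ inside $E$ from $*$ to such a marked point, crossing each chord at most once, meeting $c$ only at $*$, and meeting the tail at most at its tip. The arcs $f$ and $g$ are taut. Indeed, $e$ cannot enter a bigon between them, since $e$ does not cross $g$ and is taut with $f$. So one side of the bigon would lie in a single piece of $f$, but no piece meets $g$ twice. It follows that $g<f$.

Let $k$ be the number of interior crossings of $e$ and $f$. If $f$ ends at $x_1$, there are $k$ chords besides $c$, and $\iota(g,f)\leq k$. Otherwise there are $k-1$, and $\iota(g,f)\leq k-\frac12$. In both cases $\iota(g,f)<\iota(e,f)$. By the first paragraph, $g=\mu(e)$ with $\mu\in M$. The induction hypothesis applies to $\mu^{-1}(f)>e$, and so $f\in M(e)$.
\end{proof}

\section{Right-veering 3-braids} \label{three}

For 3-braids, the vanishing result of \cite{BVV, BG} has a converse. This too can be proved without naturality maps.

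\begin{theorem}[\cite{Pla}]
The closure $K$ of a right-veering 3-braid $\beta$ has $\hthe(K)\neq0$.
\end{theorem}

\begin{proof}
Following \cite{Pla}, we start from Murasugi's normal form \cite{Mur}. Up to conjugation, $\beta=\Delta^{2d}u$, where $d\in\ZZ$ and $u$ is one of

(a) $\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_r}$, with $a_i\geq0$ not all zero;

(b) $\sigma_2^m$, with $m\in\ZZ$;

(c) $\sigma_1^{-j}\sigma_2^{-1}$, with $j=1,2,3$.

\noindent A word containing $\sigma_1^{-1}$ but not $\sigma_1$ moves $e$ to the left, so it is not right-veering. Conjugating by $\Delta=\sigma_1\sigma_2\sigma_1$, we see that neither is a word containing $\sigma_2^{-1}$ but not $\sigma_2$. Hence $d\geq1$, or else $\beta=\sigma_2^m$ with $m\geq0$.

Theorem \ref{grid} covers (a) and (b) for $d\geq1$. In (c), the braid $\Delta^2u=\sigma_1^{2-j}\sigma_2\sigma_1^2$ is conjugate to $\sigma_1^{4-j}\sigma_2$. So Theorem \ref{grid} covers $d\geq2$, and for $d=1$ we have a positive stabilization of the 2-braid $\sigma_1^{4-j}$.

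The links that remain are split unions of closed 1-braids and closed 2-braids $\sigma_1^m$, $m\geq1$. They have grid diagrams with all $X$'s at the squares $(t,t)$. For the 1-braid, use the $2\times2$ grid. For $\sigma_1^m$, use the grid of size $m+2$ with $O$'s at $(t-2,t)$. For a split union, place such diagrams along the diagonal. (Diagonal grids were used in a similar spirit in \cite{Sa}.)

In such a diagram, the rectangles (\ref{rectangle}) come in pairs $I\times I^c$ and $I^c\times I$ that start at the same generator, where $I$ is a cyclic interval and $I^c$ is its complement. Neither has an $X$ or a point of $\xp$ inside. They contain equally many $O$'s, namely $|I|$ minus the number in $I\times I$. Their contributions therefore cancel, and (\ref{criterion}) applies.
\end{proof}

\end{document}
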